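\documentclass[12pt]{article}
\title{Pillay's conjecture for definably compact groups in $p$-adically closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Th}{\operatorname{Th}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\rv}{\operatorname{rv}}
\newcommand{\RV}{\operatorname{RV}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ad}{\operatorname{ad}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
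\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Mm}{\mathbb{M}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Fin}{\mathcal{O}_{\mathrm{fin}}}
\newcommand{\Zhat}{\widehat{\mathbb{Z}}}

\newenvironment{claimproof}[1][\proofname]
  {\proof[#1]\renewcommand{\qedsymbol}{$\square_{\mathrm{Claim}}$}}
  {\endproof}

\begin{document}
\maketitle

\begin{abstract}
  Let $G$ be an $n$-dimensional definably compact group in a $p$-adically
  closed field, or in any $P$-minimal field with definable Skolem functions.
  We show that $G$ is an extension of a bounded group in the value group by a
  group whose underlying set is the ball $\Oo^n$.  Consequently $G/G^{00}$ is
  locally isomorphic to $L \times \Aa^r$, where $L$ is a $p$-adic Lie group of
  dimension $n$, $\Aa$ is the group of rational adeles, and $r \le n$.  We also
  prove Johnson's modified Onshuus--Pillay conjecture in all $P$-minimal fields.
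\end{abstract}

\section{Introduction}
Let $G$ be a definable group in a monster model of an NIP theory.  Then $G$ has
a smallest type-definable subgroup $G^{00}$ of bounded index, and $G/G^{00}$ is
a compact Hausdorff group in the logic topology.  In the o-minimal setting, the
solution of Pillay's conjecture identifies this quotient:
\begin{fact}[{\cite{BOPP,HPP}}] \label{o-min}
  Let $G$ be a definably compact group in a saturated o-minimal expansion of a
  real closed field.  Then $G$ has finitely satisfiable generics (\textit{fsg}),
  and $G/G^{00}$ is a compact real Lie group of dimension $\dim(G)$.
\end{fact}
Fix a finite extension $K$ of $\Qq_p$.  Let $\Mm$ be a monster model of a
complete expansion $T$ of $\Th(K)$ which is \emph{$P$-minimal} \cite{HM}: every
definable subset of $\Mm^1$ is definable in the field language.  The main
examples are $\Th(K)$ and its expansion by restricted analytic functions
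\cite{DHM}.  After naming constants, both have definable Skolem functions.

For $T = \Th(\Qq_p)$, Johnson \cite{fsg} proved that definably compact groups
have \textit{fsg}.  This paper is about the other half of Fact~\ref{o-min}.
Onshuus and Pillay \cite{OP} found, by studying elliptic curves, that its literal
translation is false.  For a simple example, take $t \in \Mm$ of infinite positive
valuation, and let $G_t$ be the set $\{x : 0 \le v(x) < v(t)\}$ under
multiplication modulo $t$.  This group is definably compact, but
$x \mapsto v(x)/v(t)$ maps $G_t/G_t^{00}$ onto the circle.

Onshuus and Pillay therefore conjectured only that \emph{some} open subgroup $H$
has a good quotient $H/H^{00}$.  Johnson \cite[Theorem~1.4]{gendiff} proved this
by taking $H$ extremely small, and pointed out that such an $H$ says little about
$G$.  We will find an $H$ that is as large as possible, and describe everything
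that remains.
\begin{definition} \label{ball-def}
  An $n$-dimensional \emph{ball group} is a definable group which is definably
  isomorphic to a group $(\Oo^n,*)$ with identity $0$, whose error term
  $E(x,y) = x * y - x - y$ satisfies
  \begin{equation*}
    v(E(u) - E(u')) \ge v(u-u') + v(p^2) \qquad \text{for all } u,u' \in \Oo^{2n}.
  \end{equation*}
\end{definition}
\begin{theorem} \label{structure}
  Suppose $T$ has definable Skolem functions.  Let $G$ be a definably compact
  group of dimension $n$.  Then $G$ has an open definable normal subgroup $H$ with
  the following properties.
  \begin{enumerate}
  \item \label{s-1} $H$ is an $n$-dimensional ball group, and $G/H$ is definably
    isomorphic to a definable group on a bounded subset of some power of the value
    group.
  \item \label{s-2} There is a definable subgroup $G_1 \supseteq H$ of finite index
    in $G$ such that $G_1 = H \cdot Z(G_1)$.
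  \end{enumerate}
  Any two subgroups satisfying (\ref{s-1}) are commensurable.
\end{theorem}
This leads to the $p$-adic form of Pillay's conjecture:
\begin{theorem} \label{pillay}
  Let $G$, $H$, $G_1$ be as constructed in Theorem~\ref{structure}, and let
  $L = H/H^{00}$.
  \begin{enumerate}
  \item \label{p-1} $L$ is a compact Lie group over $K$ of dimension $n$, and
    $H^{00} = H \cap G^{00}$.
  \item \label{p-2} For some $r \le \dim Z(G_1) \le n$, the open subgroup
    $G_1/G^{00}$ of $G/G^{00}$ is isomorphic as a topological group to
    \begin{equation*}
      (L \times \Rr^r \times \Zhat^r)/\Delta,
    \end{equation*}
    where $\Delta$ is a discrete central subgroup isomorphic to $\Zz^r$.
  \item \label{p-3} $G^{00}$ is torsion-free and divisible.
  \item \label{p-4} $G/G^{00}$ is a Lie group over $K$ if and only if $r = 0$, if
    and only if $H$ has finite index in $G$.
  \end{enumerate}
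\end{theorem}
Since $\Rr \times \Zhat$ is open in the adeles $\Aa$, the group $G/G^{00}$ is
locally isomorphic to $L \times \Aa^r$.  The groups $G_t^r \times \Oo^{n-r}$ show
that every $r \le n$ occurs.  On the other hand, if the definable subgroups of
finite index in $G$ have finite centers, then $r = 0$ and Pillay's conjecture holds
for $G$ in its literal form.

Skolem functions enter only through Lemma~\ref{boxes}.  We do not know whether
Theorem~\ref{pillay} has a version without them.  The local part of the argument
does not need them, and it proves Johnson's modified Onshuus--Pillay conjecture
\cite[Conjecture~1.5]{gendiff}:
\begin{theorem} \label{mod-op}
  Let $T$ be any $P$-minimal theory, and let $G$ be an $n$-dimensional group
  definable over a small model $M_0$.  Then $G$ has an $M_0$-definable open subgroup
  $H$ such that $H/H^{00}$ is an $n$-dimensional Lie group over $K$, and $H$ is
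  compactly dominated by $H/H^{00}$.
\end{theorem}
Here, compact domination means that for each definable $D \subseteq H$, the cosets
of $H^{00}$ meeting both $D$ and its complement form a Haar null set.  Johnson
proved Theorem~\ref{mod-op} when $K = \Qq_p$ or $T = \Th(K)$, and in general obtained
a Lie group over $\Qq_p$ \cite[Theorems~1.6, 1.7]{gendiff}.

For $T = \Th(\Qq_p)$, the earlier global results concern groups defined over $\Qq_p$
and elliptic curves \cite{OP}, and one-dimensional groups, which were classified by
Acosta \cite{acosta-one}.  In the same theory, Pillay, Yao, and Zhang \cite{PYZ}
showed that every definably amenable group is an extension of a definably compact
group by a group with definable f-generics.  Theorem~\ref{structure} describes the
compact term of their decomposition.  It is analogous to the structure theorem of
Hrushovski and Rideau-Kikuchi \cite{HR} for abelian groups in algebraically closed
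valued fields.  We find $H$ by maximizing the volume of a box with respect to an
invariant differential form.  This idea comes from the construction of N\'eron
models \cite[Chapter~4]{BLR}.

\subsection{Notation}
We write $\Oo$, $\Gamma$, and $v$ for the valuation ring, value group, and additive
valuation of $\Mm$.  Fix a uniformizer $\pi$, identify $v(\pi)$ with $1$, let
$e = v(p)$, and let $q$ be the size of the residue field.  The valuation of a vector
or matrix is the least valuation of an entry.  The set of non-zero $N$th powers is
$P_N$.

Let $B_\gamma = \{x \in \Mm^n : v(x) \ge \gamma\}$, where $n$ is clear from context.
A \emph{ball of radius $\gamma$} is a set $a + B_\gamma$.  It is \emph{fat} if
$\gamma \in \Zz$.  Elements of $\Fin = \Oo[1/p]$ are \emph{finite}, and elements of
$\bigcap_{k \in \Nn} \pi^k\Oo$ are \emph{infinitesimal}.  Reduction modulo
infinitesimals is the standard part map $\st : \Fin \to K$.

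``Definable'' allows parameters.  The group $G$ always lives in a power of $\Mm$,
while its quotients live in $\Mm^{\mathrm{eq}}$.  We often use saturation in the
following form: if a definable set is the union of an increasing sequence of definable
sets, then it equals one of them.

\subsection{Outline}
Section~\ref{sec:review} collects the facts we need on $P$-minimal fields and on groups
in the value group.  Section~\ref{sec:linear} shows that a bounded definable function is
nearly linear on a fat ball.  Section~\ref{sec:ball} computes $H/H^{00}$ for a ball
group $H$ and proves Theorem~\ref{mod-op}.  Section~\ref{sec:neron} constructs the normal
subgroup $H$ from a box of maximal volume.  Section~\ref{sec:central} finishes the proof
of Theorem~\ref{structure}, and Section~\ref{sec:conclusion} deduces Theorem~\ref{pillay}.

\section{Definable sets and groups in $P$-minimal fields} \label{sec:review}
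A definable topological space is \emph{definably compact} if each downward directed
definable family of non-empty closed sets has a common point.  In such a space, an
increasing definable family of open sets that covers the space must contain the whole
space as a member.  In particular, locally constant definable maps to $\Gamma^l$ are
bounded.

A function $f$ is \emph{strictly differentiable} at $a$, with derivative $A$, if for each
$\delta \in \Gamma$ the inequality $v(f(x) - f(y) - A(x-y)) \ge v(x-y) + \delta$ holds for
all $x,y$ in some neighborhood of $a$.
\begin{fact} \label{basics}~
  \begin{enumerate}
  \item Definable sets have a dimension which is preserved by definable bijections, is
    additive in definable fibrations, and equals dp-rank.  If $X \subseteq \Mm^n$ is
    definable, then $\dim(X) = n$ iff $X$ has interior, and the non-interior points of $X$
    form a set of dimension $< n$ \cite{HM,CDL,SW}.
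  \item A definable function on an open subset of $\Mm^n$ is strictly differentiable
    outside a set of dimension $< n$ \cite[Theorem~1.1 and the comment following it]{gendiff}.
  \item Closed bounded definable subsets of $\Mm^n$ are definably compact
    \cite[Section~2]{gendiff}, \cite{CD}.
  \end{enumerate}
\end{fact}
Pillay's construction \cite{pillay}, run with generic strict differentiability in place of
generic continuity, gives the following; see also \cite{OP,gendiff}.
\begin{fact} \label{manifold}
  An $n$-dimensional group definable over a model $M_0$ has a finite $M_0$-definable atlas,
  with charts onto open subsets of $\Mm^n$, whose transition maps and group operations are
  strictly differentiable.  Definable subgroups of dimension $n$ are open.
\end{fact}
Definable compactness of a group refers to this topology.

\subsection{The value group}
\begin{fact}[{\cite{cluckers}}] \label{presburger}
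  Every definable subset of $\Gamma^l$ is definable in $(\Gamma,+,<)$.  This structure is a
  model of Presburger arithmetic, and it eliminates imaginaries.
\end{fact}
Thus a non-empty definable subset of $\Gamma$ that is bounded below has a minimum, so we can
argue by \emph{definable induction} on $\Gamma$.  Quantifier elimination and compactness also
give:
\begin{itemize}
\item[($\dagger$)] For any definable family of subsets of $\Gamma$, there is an integer $N > 0$
  such that each infinite member contains two elements whose difference is $N$.
\end{itemize}
Call a set \emph{$\Gamma$-internal} if it is in definable bijection with a definable subset of
some $\Gamma^l$.  By Fact~\ref{presburger}, this class is closed under finite unions, products,
and definable images.  For $k \ge 1$ let $\rv_k$ be the quotient map from $\Mm^\times$ to
$\RV_k = \Mm^\times/(1+\pi^k\Oo)$, and put $\rv_k(0) = 0$.  The angular component modulo $\pi^k$
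is definable, so $\RV_k \cong \Gamma \times (\Oo/\pi^k)^\times$ is $\Gamma$-internal.

A \emph{bounded $\Gamma$-group} is a group definably isomorphic to a definable group on a
bounded subset of some $\Gamma^l$.  These were classified by Onshuus and Vicar\'ia.  Given
infinite positive $a_1,\ldots,a_r \in \Gamma$, let
\begin{equation*}
  V = \{x \in \Gamma^r : \text{for some } m \in \Nn,~ |x_i| \le m a_i \text{ for all } i\}.
\end{equation*}
The real standard parts of the ratios $x_i/a_i$ give a homomorphism $V \to \Rr^r$.
\begin{fact}[{\cite{OV}, see also \cite{acosta-pres}}] \label{ov}
  A bounded $\Gamma$-group $Q$ has a definable subgroup $Q_1$ of finite index which is
  definably isomorphic to $V/\Lambda$.  Here $V$ is as above, for some $r \ge 0$, and $\Lambda$
  is generated by $r$ elements of $V$ whose images form a basis of $\Rr^r$.
\end{fact}
Definability of the isomorphism means that $V \to Q_1$ is definable on each box
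$\prod_i [-ma_i,ma_i]$.  We call $Q_1$ a \emph{$\Gamma$-torus of rank $r$}.
\begin{lemma} \label{torus}
  Let $Q$, $Q_1$, $V$, $\Lambda$ be as in Fact~\ref{ov}.
  \begin{enumerate}
  \item \label{t-1} $Q^{00}$ is a torsion-free divisible abelian group, and
    $Q_1/Q^{00} \cong (\Rr^r \times \Zhat^r)/\Lambda$.
  \item \label{t-2} In a definable family of subgroups of $Q$, the finite indices are bounded.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (\ref{t-1}) Residues modulo all integers give a map $V \to \Zhat^r$.  The combined map
  $V \to \Rr^r \times \Zhat^r$ is onto by saturation, and is injective on $\Lambda$.  Its kernel
  $V_0$ is a type-definable $\Qq$-vector space, which embeds in $Q_1$ with bounded index.

  Let $X$ be a definable set containing $Q_1^{00} = Q^{00}$, and take a definable
  $Y \supseteq Q^{00}$ in $Q_1$ with $Y - Y \subseteq X$.  Finitely many translates of $Y$ cover
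  $Q_1$.  Pull them back to the segment $[0,a_i]$ of the $i$th axis.  By quantifier elimination,
  there is $m \in \Nn$ such that one of the pullbacks contains a full congruence class modulo $m$
  within an interval of length at least $a_i/m$.  So $X$ contains the image of every element of
  $V_0$ on that axis.  As $X$ and $i$ were arbitrary, $Q^{00}$ is the image of $V_0$.  The
  resulting bijection $Q_1/Q^{00} \to (\Rr^r \times \Zhat^r)/\Lambda$ is continuous, because
  closed sets have type-definable preimages.  Therefore it is a homeomorphism.

  (\ref{t-2}) Pull each subgroup in the family back to a subgroup $S \le V$, and intersect $S$
  with the segments $[0,a_i]$ of the axes.  Apply ($\dagger$) to the resulting definable family
  to get $N$.  If $S$ has finite index then each intersection is infinite, so $S$ contains $N$
  times each unit vector.  By definable induction, $S$ contains all points of the segments that
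  are divisible by $N$.  These generate $NV$, which has index $N^r$ in $V$.
\end{proof}

\section{Definable functions are linear on fat balls} \label{sec:linear}
The congruence trick in the next proof is taken from \cite[Section~2]{gendiff}.
\begin{lemma} \label{fat}
  Let $B \subseteq \Mm^n$ be a fat ball, and let $f$ be a definable map from $B$ to a
  $\Gamma$-internal set.  Then $f$ is constant on a fat ball inside $B$.
\end{lemma}
\begin{proof}
  First suppose that $f$ takes finitely many values.  If $n = 1$, rescale so that $B = \Oo$.  By
  $P$-minimality and Macintyre's quantifier elimination, the fibers of $f$ are boolean
  combinations of conditions $g(t) = 0$ and $g(t) \in P_N$, for finitely many non-zero
  polynomials $g$.  Each $g$ is a constant multiple of a polynomial $g_0$ over $\Oo$ with
  $\st(g_0) \ne 0$.  Choose $a \in \Oo$ such that no $g_0(a)$ is infinitesimal.  On a small fat
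  ball around $a$, every ratio $g(t)/g(a)$ is close enough to 1 to be an $N$th power.  So $f$ is
  constant there.

  If $n > 1$, write $B = B' \times B''$ with $B'' \subseteq \Mm$.  For each $x \in B'$, the function
  $f(x,-)$ is constant on a ball of some finite radius $j$.  By saturation, one $j$ works for all
  $x$.  There are finitely many balls of radius $j$ in $B''$.  By induction on $n$, we can choose the
  same ball and the same value for all $x$ in some fat ball.  This finishes the finite case.

  In general we may assume that $f$ maps to $\Gamma$.  Let $N$ be given by ($\dagger$) for the family
  of images of subballs of $B$.  By the finite case, $f$ is constant modulo $2N$ on a fat ball.  The
  image of that ball must be finite, and we apply the finite case again.
\end{proof}
\begin{corollary} \label{fat-cor}~
  \begin{enumerate}
  \item \label{fc-1} If $X \subseteq \Mm^n$ is definable and $\dim(X) < n$, then every fat ball contains
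    a fat ball disjoint from $X$.
  \item \label{fc-2} A $\Gamma$-internal definable subset of $\Mm^n$ is finite.
  \end{enumerate}
\end{corollary}
\begin{proof}
  For (\ref{fc-1}), apply the lemma to the indicator function of $X$.  For (\ref{fc-2}), an infinite
  definable set has a coordinate projection containing a ball, and the lemma shows that $\Oo$ is not
  $\Gamma$-internal.
\end{proof}
Say that $g$ is \emph{1-Lipschitz} if $v(g(x) - g(y)) \ge v(x-y)$ throughout its domain.  The next lemma
replaces the mean value theorem.
\begin{lemma} \label{mvt}
  Let $B \subseteq \Mm$ be a fat ball.  Let $g : B \to \Mm$ be definable and strictly differentiable, with
  $g'(x) \in \Oo$ for all $x$.  Then $g$ is 1-Lipschitz on a fat ball inside $B$.
\end{lemma}
\begin{proof}
  By strict differentiability, each $x \in B$ lies in a ball on which $g$ is 1-Lipschitz.  Let $\rho(x)$
  be the least radius of such a ball inside $B$.  By Lemma~\ref{fat}, $\rho$ has a constant value $\gamma$
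  on a fat ball $B'$.  If $\gamma$ is finite we are done, so suppose it is infinite.

  Choose representatives $h_1,\ldots,h_{q-1}$ of the non-zero classes in $B_{\gamma-1}/B_\gamma$, and let
  $d_i(x) = g(x+h_i) - g(x)$.  After shrinking $B'$, we may assume that each $\rv_{e+1}(d_i(x))$ is constant
  on $B'$.  Inside $B'$, the function $g$ is 1-Lipschitz on every ball of radius $\gamma$, and on no ball of
  radius $\gamma - 1$.  So there are $y,z \in B'$ with
  \begin{equation*}
    v(z-y) = \gamma - 1 > v(g(z) - g(y)).
  \end{equation*}
  Choose $i$ with $z \in y + h_i + B_\gamma$.  Then $v(g(z) - g(y+h_i)) \ge \gamma$, so
  $v(d_i(y)) < \gamma - 1$.  All the points $y + jh_i$ lie in $B'$, and therefore
  \begin{equation*}
    g(y + ph_i) - g(y) = \sum_{j=0}^{p-1} d_i(y + jh_i) \in d_i(y) \cdot (p + \pi^{e+1}\Oo).
  \end{equation*}
  The left side has valuation $v(d_i(y)) + e < v(ph_i)$.  But $v(ph_i) \ge \gamma$, so this contradicts the
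  Lipschitz property on $y + B_\gamma$.
\end{proof}
\begin{definition}
  Let $f$ be a definable function, $A$ a matrix over $\Fin$, and $k \in \Zz$.  Write \emph{$f \sim_k A$ on $B$}
  if
  \begin{equation*}
    v(f(x) - f(y) - A(x-y)) \ge v(x-y) + k \qquad \text{for all } x,y \in B.
  \end{equation*}
  Say that $f$ is \emph{linear at $a$}, with \emph{slope} $A$, if for every $k \in \Nn$ we have $f \sim_k A$ on
  some fat ball around $a$.
\end{definition}
\begin{remark} \label{slopes}
  The following are immediate.
  \begin{enumerate}
  \item \label{sl-1} It is enough to have $f \sim_k A_k$ on a fat ball around $a$, with $A_k$ depending on $k$.
    Indeed $A_{k+1} \equiv A_k \pmod{\pi^k}$, and saturation gives a single $A$.
  \item \label{sl-2} The slope is unique up to infinitesimals.  If $f$ is differentiable at a point
    infinitesimally close to $a$, then its derivative there is infinitesimally close to $A$.
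  \item \label{sl-3} Slopes satisfy the chain rule.  Moreover, if $k \ge 0$, $f \sim_k A$, $g \sim_k A'$, and
    $A,A'$ have entries in $\Oo$, then $g \circ f \sim_k A'A$.
  \end{enumerate}
\end{remark}
The next result is a form of the Jacobian property, which is known in Hensel minimal fields \cite{hensel}.
We need it for arbitrary $P$-minimal fields.
\begin{proposition} \label{jacobian}
  Let $B \subseteq \Mm^n$ be a fat ball and let $f : B \to \Oo^m$ be definable.  Then $f$ is linear at some point
  of $B$.
\end{proposition}
\begin{proof}
  It suffices to find, for each $k \ge 1$, a fat ball inside $B$ on which $f \sim_k A$ for some finite $A$.  We can
  then choose such balls in a decreasing sequence, take a point in their intersection, and apply
  Remark~\ref{slopes}(\ref{sl-1}).  We may also assume $m = 1$.

  Suppose $n = 1$.  Shrink $B$ so that $f$ is strictly differentiable and $\delta = \min(v(f'),0)$ is constant.  Let
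  $l \ge 1$.  By Lemma~\ref{fat}, applied to $f' \bmod \pi^l$ if $\delta = 0$ and to $\rv_l(f')$ otherwise, there is
  a fat ball on which $f'$ is constant modulo $B_{\delta+l}$.  Let $A$ be a value of $f'$ on this ball, and choose $t$
  with $v(t) = \delta + l$.  Lemma~\ref{mvt}, applied to $(f(x) - Ax)/t$, gives a fat ball on which
  \begin{equation*}
    v(f(x) - f(y) - A(x-y)) \ge v(x-y) + \delta + l.
  \end{equation*}
  If $\delta < 0$, it follows that $v(f(x) - f(y)) = v(x-y) + \delta$ on this ball.  The left side is non-negative and
  $v(x-y)$ can be finite, so $\delta$ is finite.  Thus $A$ is finite, and we conclude by taking $l = k - \delta$.

  For general $n$, fix a coordinate and write $B = B' \times B''$, where $B'' \subseteq \Mm$ corresponds to that
  coordinate.  By the case $n = 1$ and saturation, there is $j \in \Nn$ such that for each $x \in B'$, we have
  $f(x,-) \sim_k A$ on a ball of radius $j$, for some $A \in \pi^{-j}\Oo$.  Only the class of $A$ modulo $\pi^k$
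  matters.  So there are finitely many choices of the ball and of $A$, and one choice works for all $x$ in a fat ball.
  Do this for each coordinate in turn.  We obtain a fat ball on which the required inequality holds whenever $x$ and
  $y$ differ in a single coordinate.  Changing one coordinate at a time gives it for all $x$ and $y$.
\end{proof}
\begin{lemma} \label{inverse}~
  \begin{enumerate}
  \item \label{i-1} Suppose $f : a + B_\gamma \to \Mm^n$ is definable, $k \ge 1$, and $f \sim_k I$.  Then $f$ is an
    isometry onto $f(a) + B_\gamma$, and $f^{-1} \sim_k I$.
  \item \label{i-2} Suppose $f$ is linear at $a$ with slope $A \in \GL_n(\Fin)$.  Then $f$ has a local inverse, defined on
    a fat ball around $f(a)$, which is linear at $f(a)$ with slope $A^{-1}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  In (\ref{i-1}), only surjectivity needs proof.  Given $c \in f(a) + B_\gamma$, consider the closed sets
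  $F_\delta = \{x \in a + B_\gamma : v(f(x) - c) \ge \delta\}$ for $\delta \ge \gamma$.  We have $a \in F_\gamma$, and if
  $x \in F_\delta$ then $x - (f(x) - c) \in F_{\delta+1}$.  By definable induction each $F_\delta$ is non-empty.  By
  definable compactness they have a common point, which maps to $c$.  For (\ref{i-2}), apply (\ref{i-1}) to $A^{-1}f$.
\end{proof}

\section{Ball groups have analytic standard parts} \label{sec:ball}
The inequality in Definition~\ref{ball-def} says that $* \sim_{2e} (I,I)$, where $(I,I)$ is the matrix of addition.
\begin{remark} \label{make-ball}
  Let $\chi$ be a definable injection from $B_\gamma$ into a definable group, with $\chi(0) = 1$.  Suppose
  $\chi(x)\chi(y) = \chi(x * y)$, where $* \sim_{2e} (I,I)$ on $B_\gamma \times B_\gamma$.  By Lemma~\ref{inverse}, each map
  $y \mapsto x * y$ is a bijection of $B_\gamma$.  So $\chi(B_\gamma)$ is a subgroup.  Rescaling by an element of valuation
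  $\gamma$ shows that it is a ball group.
\end{remark}
If $H = (\Oo^n,*)$ is a ball group and $\gamma \ge 0$, we write $H_\gamma$ for $B_\gamma \subseteq H$.  Powers $x^m$ are taken
with respect to $*$.
\begin{lemma} \label{ball-basics}
  Let $H = (\Oo^n,*)$ be a ball group and let $\gamma \ge 0$.
  \begin{enumerate}
  \item \label{b-1} $H_\gamma$ is a normal subgroup, and its cosets are the balls of radius $\gamma$.
  \item \label{b-2} $[H,H_\gamma] \subseteq H_{\gamma+2e}$.
  \item \label{b-3} The map $x \mapsto x^p$ is a bijection $H_\gamma \to H_{\gamma+e}$.  For $m$ prime to $p$, the map
    $x \mapsto x^m$ is a bijection $H_\gamma \to H_\gamma$.  In particular $H$ is torsion-free.
  \item \label{b-4} $H^{00} = \bigcap_{j \in \Nn} H_j$, and this group is divisible.  The standard part map identifies
    $H/H^{00}$ with $\Oo_K^n$ as a topological space.
  \item \label{b-5} $H$ is compactly dominated by $H/H^{00}$.
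  \end{enumerate}
\end{lemma}
\begin{proof}
  Left and right translations are $\sim_{2e} I$, so (\ref{b-1}) follows from Lemma~\ref{inverse}.  If $y \in H_\gamma$, then
  $x * y$ and $y * x$ are both congruent to $x + y$ modulo $B_{\gamma+2e}$.  This gives (\ref{b-2}).  By induction, the $m$th
  power map is $\sim_{2e} mI$.  Applying Lemma~\ref{inverse} to $x \mapsto m^{-1}x^m$ gives (\ref{b-3}).

  For finite $j$, the group $H_j$ has index $q^{nj}$, so it contains $H^{00}$.  Conversely, let $X \supseteq H^{00}$ be
  definable, and take a definable $Y \supseteq H^{00}$ with $Y^{-1}Y \subseteq X$.  Finitely many left translates of $Y$ cover
  $H$.  By Lemma~\ref{fat}, one of them contains a coset of some $H_j$ with $j$ finite.  So $H_j \subseteq X$.  Together with
  (\ref{b-3}), this proves (\ref{b-4}).

  For (\ref{b-5}), let $D \subseteq H$ be definable.  Apply Lemma~\ref{fat} and saturation to the definable family of sets
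  $\{x \in \Oo^n : a + tx \in D\}$, where $a \in \Oo^n$ and $0 \ne t \in \Oo$.  We get $k \in \Nn$ such that each ball of radius
  $j \in \Nn$ in $\Oo^n$ contains a ball of radius $j+k$ that is inside $D$ or disjoint from $D$.  By (\ref{b-1}), Haar measure on
  $H/H^{00}$ is the usual measure on $\Oo_K^n$.  So the cosets meeting both $D$ and its complement have measure at most
  $(1 - q^{-nk})^i$, for every $i$.
\end{proof}
Call $(\Oo^n,*)$ \emph{centered} if $*$ is linear at $(0,0)$.  The slope is then $(I,I)$, since $x * 0 = 0 * x = x$.  We obtain
centered groups by the usual translation trick for group chunks.
\begin{lemma} \label{recenter}
  Let $\varphi$ and $\psi$ be definable injections from $\Oo^n$ to a definable group.  Suppose that
  $\varphi(x)\varphi(y) = \psi(m(x,y))$ on a fat ball around $(a,b)$, where $m$ is linear at $(a,b)$ with slope $(A_1,A_2)$ and
  $A_1,A_2 \in \GL_n(\Fin)$.  Let
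  \begin{equation*}
    \chi(z) = \varphi(a)^{-1} \, \psi(m(a,b) + z) \, \varphi(b)^{-1}.
  \end{equation*}
  Then $\chi(0) = 1$, and $\chi(z)\chi(z') = \chi(z * z')$ on a fat ball around $(0,0)$, for a definable function $*$ which is linear
  at $(0,0)$ with slope $(I,I)$.
\end{lemma}
\begin{proof}
  Let $\tilde m(x,y) = m(a+x,b+y) - m(a,b)$, and put $m_1(x) = \tilde m(x,0)$ and $m_2(y) = \tilde m(0,y)$.  Then
  \begin{equation*}
    \chi(\tilde m(x,y)) = \varphi(a)^{-1}\varphi(a+x) \cdot \varphi(b+y)\varphi(b)^{-1} = \chi(m_1(x)) \cdot \chi(m_2(y)).
  \end{equation*}
  By Lemma~\ref{inverse}(\ref{i-2}), we can take $z * z' = \tilde m(m_1^{-1}(z), m_2^{-1}(z'))$.
\end{proof}
\begin{corollary} \label{centered}
  Every ball group is definably isomorphic to a centered one.
\end{corollary}
\begin{proof}
  By Proposition~\ref{jacobian}, $*$ is linear at some $(a,b)$.  Its slope is congruent to $(I,I)$ modulo $p^2$.  Apply
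  Lemma~\ref{recenter} with $\varphi$ and $\psi$ the identity.  The map $\chi$ is a composition of translations for $+$ and $*$, so
  $\chi \sim_{2e} I$.  Thus $\chi$ is a bijection of $\Oo^n$, and the group law transported along $\chi$ is still $\sim_{2e} (I,I)$.
\end{proof}
\begin{lemma} \label{hom}
  Let $H$ be a centered ball group, let $i \in \Nn$, and let $f : H_i \to H$ be a definable homomorphism.  Then $f$ is linear at $0$.
\end{lemma}
\begin{proof}
  Fix $k \ge 1$, and choose $j \in \Nn$ such that $* \sim_k (I,I)$ on $H_j \times H_j$.  The subgroup $f^{-1}(H_j)$ has finite index, so by
  Lemma~\ref{fat} it contains $H_{j'}$ for some finite $j' \ge j$.  By Proposition~\ref{jacobian}, $f \sim_k A_k$ on a fat ball
  $a * H_l \subseteq H_{j'}$, for some finite matrix $A_k$.  Let $c_k = \max(0,-v(A_k))$.

  For $x,y \in H_l$, put $u = x - y$, $w = f(x) - f(y)$, and
  \begin{equation*}
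    w' = f(a * x) - f(a * y) = f(a) * f(x) - f(a) * f(y).
  \end{equation*}
  The first expression gives $v(w' - A_ku) \ge v(u) + k - c_k$, and the second gives $v(w' - w) \ge v(w) + k$.  Hence
  $v(w) \ge v(u) - c_k$, and $f \sim_{k-c_k} A_k$ on $H_l$.

  The case $k = 1$ gives a fat ball $U$ around $0$ on which $v(f(x) - f(y)) \ge v(x-y) - c_1$.  For all other $k$ we may take
  $H_{j'} \subseteq U$, and this forces $c_k \le c_1$.  Now apply Remark~\ref{slopes}(\ref{sl-1}).
\end{proof}
We will use the following part of Lazard's theory.
\begin{fact}[{\cite[Chapters~4 and 9]{DDMS}}] \label{lazard}
  Let $L$ be a finitely generated torsion-free pro-$p$ group whose commutators lie in the closed subgroup generated by $p^2$th powers.  Then
  \begin{equation*}
    x \oplus y = \lim_{i \to \infty} (x^{p^i}y^{p^i})^{p^{-i}}
  \end{equation*}
  makes $L$ a free $\Zz_p$-module of finite rank, in which $p$ acts by $x \mapsto x^p$.  This module has a Lie bracket with values in $pL$
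  (in $4L$ if $p = 2$).  The group law is given by the Campbell--Hausdorff series, and conjugation by $x$ is $\exp(\ad x)$.
\end{fact}
The logarithm in the next proof is the usual one for $p$-adic groups of class $C^1$; compare \cite{glockner}.
\begin{proposition} \label{analytic}
  Let $H$ be an $n$-dimensional ball group.  Then $L = H/H^{00}$ is an $n$-dimensional Lie group over $K$.  Definable automorphisms of $H$
  induce $K$-analytic automorphisms of $L$.
\end{proposition}
\begin{proof}
  We may assume $H$ is centered.  Identify $L$ with $(\Oo_K^n,*)$.  All estimates of the form $\sim_k$ pass to standard parts.  So $L$ is a
  torsion-free pro-$p$ group, its $p^i$th powers form the open subgroup $p^i\Oo_K^n$, and its commutators lie in $p^2\Oo_K^n$.  Its Frattini
  subgroup is open, so it is finitely generated.  Thus Fact~\ref{lazard} applies.

  Because $H$ is centered, $x * y = x + y + o(|x| + |y|)$ near $(0,0)$ in $L \times L$.  In particular $v(x^p - px) - v(x)$ tends to infinity
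  as $x \to 0$, and it is always at least $2e$.  It follows that
  \begin{equation*}
    \ell(x) = \lim_{i \to \infty} p^{-i} x^{p^i} \in \Oo_K^n
  \end{equation*}
  converges uniformly on $L$, and satisfies
  \begin{equation*}
    v(\ell(x)) = v(x), \qquad \ell(x^p) = p\,\ell(x), \qquad \ell(x) = x + o(|x|) \text{ as } x \to 0.
  \end{equation*}
  By continuity,
  \begin{equation*}
    \ell(x \oplus y) = \lim_{i \to \infty} p^{-i}\ell(x^{p^i} * y^{p^i}) = \lim_{i \to \infty} p^{-i}(x^{p^i} + y^{p^i}) = \ell(x) + \ell(y).
  \end{equation*}
  So $\ell$ is an injective map of $\Zz_p$-modules.  It is injective modulo $p$, and both modules have $q^{ne}$ elements modulo $p$.  By
  Nakayama's lemma, $\ell$ is an isomorphism onto $\Oo_K^n$.

  Let $f$ be induced by a definable automorphism of $H$.  By Lemma~\ref{hom}, $f(x) = Ax + o(|x|)$ for a matrix $A$ over $K$.  Then
  \begin{equation*}
    \ell(f(x)) = \lim_{i \to \infty} p^{-i} f(x^{p^i}) = A\,\ell(x).
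  \end{equation*}
  So $f$ is $K$-linear in the coordinate $\ell$.  This applies to all inner automorphisms.  Hence each
  $\ad x = \lim_i p^{-i}(\exp(p^i \ad x) - 1)$ is $K$-linear, and by antisymmetry the bracket is $K$-bilinear.  The Campbell--Hausdorff series
  is therefore a convergent power series over $K$ on $\Oo_K^n \times \Oo_K^n$.
\end{proof}
\begin{proof}[Proof of Theorem~\ref{mod-op}]
  Take an $M_0$-definable chart of $G$ sending the identity to $0$.  In this chart, multiplication is strictly differentiable at $(0,0)$ with
  derivative $(I,I)$.  So it is $\sim_{2e} (I,I)$ on $B_\gamma \times B_\gamma$ for some $\gamma$, which we can take in $\Gamma(M_0)$.  By
  Remark~\ref{make-ball}, $B_\gamma$ corresponds to an $M_0$-definable open ball subgroup $H$.  Apply Proposition~\ref{analytic} and
  Lemma~\ref{ball-basics}(\ref{b-5}).
\end{proof}

\section{Definable compactness gives a large ball subgroup} \label{sec:neron}
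From now on, $T$ has definable Skolem functions and $G$ is a definably compact group of dimension $n$.  The theorems are trivial for finite $G$,
so assume $n > 0$.

\subsection{Boxes}
We need the $P$-minimal version of Denef's preparation theorem.
\begin{fact}[{\cite{mourgues,DH,CD}}] \label{prep}
  Let $X \subseteq \Mm^m \times \Mm$ be definable, and let $f_1,\ldots,f_s : X \to \Mm^\times$ be definable.  Then $X$ is a finite disjoint union
  of cells
  \begin{equation*}
    \{(x,t) : x \in D,~ v(\alpha(x)) \mathrel{\square_1} v(t - c(x)) \mathrel{\square_2} v(\beta(x)),~ t - c(x) \in \lambda P_N\},
  \end{equation*}
  where $D$, $\alpha, \beta : D \to \Mm^\times$, and $c : D \to \Mm$ are definable, $\lambda \in \Mm$, and each $\square_i$ is either $<$ or no
  condition.  On each cell with $\lambda \ne 0$, there are definable $h_i : D \to \Mm^\times$ and integers $b_i$ such that
  \begin{equation*}
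    v(f_i(x,t)) = v(h_i(x)) + \frac{b_i}{N} \, v\left(\frac{t - c(x)}{\lambda}\right).
  \end{equation*}
\end{fact}
We apply $\rv_k$ to tuples coordinatewise.
\begin{lemma} \label{boxes}
  Let $X \subseteq \Mm^n$ and $f_1,\ldots,f_s : X \to \Mm^\times$ be definable.  Apart from a set of dimension $< n$, the set $X$ is a finite disjoint
  union of definable sets $W$ with the following property.  There is a definable injection $\theta : W \to (\Mm^\times)^n$ of the form
  \begin{equation*}
    \theta(y)_i = y_i - c_i(y_1,\ldots,y_{i-1}),
  \end{equation*}
  such that for all large enough $k \in \Nn$, the set $\theta(W)$ is a union of fibers of $\rv_k$, and each $v \circ f_i \circ \theta^{-1}$ is constant on
  these fibers.
\end{lemma}
\begin{proof}
  Use induction on $n$, the case $n = 0$ being trivial.  Apply Fact~\ref{prep}, and discard the cells with $\lambda = 0$.  For each other cell, apply the
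  inductive hypothesis to $D$ and the functions $\alpha,\beta,h_i$.  This gives pieces $W' \subseteq D$ with maps $\theta'$.  On the part of the cell above
  $W'$, let $\theta(x,t) = (\theta'(x), t - c(x))$.  For large $k$ we have $1 + \pi^k\Oo \subseteq P_N$.  Then membership in the cell and the values $v(f_i)$
  depend only on $\rv_k(\theta(x,t))$.
\end{proof}
Fix a non-zero left-invariant $n$-form $\omega$ on $G$.  In a chart with coordinates $y$, we have $\omega = h(y)\,dy_1 \wedge \cdots \wedge dy_n$ for a
continuous, nowhere zero, definable function $h$.  If $\varphi$ is a definable map from a ball in $\Mm^n$ to $G$, write
$\varphi^*\omega = J_\varphi\,dx_1 \wedge \cdots \wedge dx_n$ wherever $\varphi$ is differentiable.  Say that $\varphi$ has \emph{weight} $\delta \in \Gamma$ if
$v(J_\varphi) = \delta$ outside a set of dimension $< n$.  Small weight means large volume.
\begin{lemma} \label{unimodular}
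  If $\varphi$ has weight $\delta$, then so does $x \mapsto g\varphi(x)g'$, for any $g,g' \in G$.
\end{lemma}
\begin{proof}
  Right translation by $g'$ multiplies $\omega$ by a scalar $\mu(g')$, and $\mu : G \to \Mm^\times$ is a continuous definable homomorphism.  By definable
  compactness, $v(\mu(G))$ is a bounded definable subgroup of $\Gamma$.  Such a subgroup has a maximum, so it is trivial.
\end{proof}
For $\gamma \in \Gamma$, consider the points of $G$ which, in at least one chart of the atlas, satisfy $v(y) \ge -\gamma$ and $v(h(y)) \ge -\gamma$.  These sets
are open and increase to $G$, so one of them is all of $G$.  Fix such a $\gamma$, and partition $G$ into finitely many definable sets, each lying in a chart where
it satisfies these two bounds.  Apply Lemma~\ref{boxes} to each set and its function $h$.  We obtain finitely many pairs $(W,\theta)$, and we fix one $k \ge 1$ that
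works for all of them.

A \emph{box} is the preimage under some $\theta$ of a fiber of $\rv_k$ contained in $\theta(W)$.  The boxes are pairwise disjoint, they are indexed by a
$\Gamma$-internal set, and the complement $E$ of their union has dimension $< n$.  If $t$ is a point of the fiber, then
\begin{equation*}
  \psi(x) = \theta^{-1}\big(t_1(1 + \pi^kx_1), \ldots, t_n(1 + \pi^kx_n)\big)
\end{equation*}
is a definable bijection from $\Oo^n$ onto the box.  We call $\psi$ a \emph{box chart}.

Outside a set of dimension $< n$, the map $\theta^{-1}$ is differentiable with Jacobian determinant 1.  So $\psi$ has weight $v(h) + \sum_i (v(t_i) + k)$, where $v(h)$
is the constant value on the box.  Changing $x_i$ while fixing the earlier coordinates moves $y_i$ through a ball of radius $v(t_i) + k$.  Hence
$v(t_i) + k \ge -\gamma$.  The weights of box charts thus form a definable subset of $\Gamma$ that is bounded below.  Let $\delta_0$ be its minimum.
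\begin{definition}
  A definable injection from a fat ball in $\Mm^n$ to $G$ is \emph{large} if it has a weight, and this weight is at most $\delta_0 + j$ for some $j \in \Nn$.
\end{definition}
\begin{lemma} \label{factor}~
  \begin{enumerate}
  \item \label{f-1} Let $F$ be a definable map from a fat ball in $\Mm^m$ to $G$, with $\dim F^{-1}(E) < m$.  Then there are a box chart $\psi$, a point $a$, and a
    definable map $f$ linear at $a$, such that $F = \psi \circ f$ on a fat ball around $a$.
  \item \label{f-2} Suppose $F$ is large, and $F = \psi \circ f$ on a fat ball around $a$, where $\psi$ is a box chart and $f$ is linear at $a$ with slope $A$.  Then
    $A \in \GL_n(\Fin)$, and $\psi$ is large.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (\ref{f-1}) By Corollary~\ref{fat-cor} and Lemma~\ref{fat}, $F$ maps some fat ball into a single box.  Let $\psi$ be a chart for that box, and apply
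  Proposition~\ref{jacobian} to $f = \psi^{-1} \circ F$.

  (\ref{f-2}) Let $\delta$ and $\delta'$ be the weights of $F$ and $\psi$.  As $f$ is injective, the chain rule gives
  \begin{equation*}
    v(\det Df(x)) = \delta - \delta'
  \end{equation*}
  outside a set of dimension $< n$.  So this holds at some $x$ infinitesimally close to $a$.  The matrix $Df(x)$ is infinitesimally close to $A$, so it is finite, and
  $\delta - \delta'$ is bounded below by an integer.  Also $\delta - \delta' \le \delta - \delta_0$ is bounded above by an integer.  Thus $\delta - \delta' \in \Zz$.  It
  follows that $\psi$ is large and that $\det A$ is not infinitesimal.
\end{proof}

\subsection{The subgroup $H$}
\begin{proposition} \label{exists}
  There is a large map $\chi : \Oo^n \to G$ which is an isomorphism from a centered ball group onto a subgroup of $G$.
\end{proposition}
\begin{proof}
  Let $\varphi$ be a box chart of weight $\delta_0$, and let $F(x,y) = \varphi(x)\varphi(y)$.  For each $x$, the set of $y$ with $F(x,y) \in E$ has dimension $< n$.  So
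  Lemma~\ref{factor}(\ref{f-1}) applies.  We get $\varphi(x)\varphi(y) = \psi(m(x,y))$ on a fat ball around a point $(a,b)$, where $m$ is linear at $(a,b)$ with some slope
  $(A_1,A_2)$.

  The maps $x \mapsto \varphi(x)\varphi(b)$ and $y \mapsto \varphi(a)\varphi(y)$ are large by Lemma~\ref{unimodular}.  By Lemma~\ref{factor}(\ref{f-2}), $A_1$ and $A_2$ lie in
  $\GL_n(\Fin)$, and $\psi$ is large.  Lemma~\ref{recenter} now gives a map $\chi$ in which the group law is linear at $(0,0)$.  This map is large, by Lemma~\ref{unimodular}
  again.  For large enough $j \in \Nn$, the law is $\sim_{2e} (I,I)$ on $B_j \times B_j$.  By Remark~\ref{make-ball}, the map $x \mapsto \chi(\pi^jx)$ is as required.
\end{proof}
\begin{proposition} \label{internal}
  Let $\chi : \Oo^n \to G$ be a large map whose image $H$ is a subgroup.  Then $H$ is open and the coset space $G/H$ is $\Gamma$-internal.  If $H$ is normal, then $G/H$ is a bounded
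  $\Gamma$-group.
\end{proposition}
\begin{proof}
  The subgroup $H$ is open because it has dimension $n$.  Let $g \in G$.  The map $g\chi$ is large.  By Lemma~\ref{factor}, $g\chi = \psi \circ f$ on a fat ball around some $a$, where
  $\psi$ is a box chart and $f$ is linear at $a$ with slope in $\GL_n(\Fin)$.  By Lemma~\ref{inverse}, the image of $f$ contains a ball of some finite radius $j$.  The image of this ball
  under $\psi$ is the preimage under $\theta$ of a fiber of $\rv_{k+j}$.  Call such a set a \emph{$j$-box}.

  So every left coset of $H$ contains a $j$-box for some $j \in \Nn$.  By saturation, one $j$ works for all cosets.  The $j$-boxes are indexed by a $\Gamma$-internal set.  Those contained in
  a coset of $H$ form a definable subset, which maps definably onto $G/H$.  Thus $G/H$ is $\Gamma$-internal.

  Finally, identify $G/H$ with a subset of $\Gamma^l$.  The quotient map is locally constant, so its image is bounded.
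\end{proof}
\begin{proposition} \label{normal}
  In Proposition~\ref{exists}, we can choose $\chi$ so that $H = \chi(\Oo^n)$ and all its subgroups $H_\gamma$ are normal in $G$.
\end{proposition}
\begin{proof}
  Start with any $\chi$ as in Proposition~\ref{exists}, and use it to identify $H$ with $\Oo^n$.  Write $c_g(x) = gxg^{-1}$.  For $g \in G$, the map $x \mapsto xg^{-1}H$ from $H$ to $G/H$ is
  constant on a fat ball, by Proposition~\ref{internal} and Lemma~\ref{fat}.  This ball is a coset of some $H_i$, and so $c_g(H_i) \subseteq H$.  By Lemma~\ref{hom}, $c_g$ is linear at $0$, with
  some slope $A_g$.  By the chain rule, $g \mapsto \st(A_g)$ is a homomorphism $G \to \GL_n(K)$.

  For each $g$ there is $j \in \Nn$ such that $c_g \sim_0 A$ on $B_j$, for some $A$ with $v(A) \ge -j$.  By saturation, one $j$ works for all $g$.  So the matrices $\st(A_g)$ form a bounded group,
  and they preserve an $\Oo_K$-lattice in $K^n$.  Lift a basis of this lattice to a matrix $P \in \GL_n(\Fin)$, and replace $\chi$ by $\chi \circ P$ on a fat ball around $0$.  The new map is large,
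  the group law is still linear at $(0,0)$, and now every $A_g$ lies in $\GL_n(\Oo)$.

  By saturation once more, there is $j \in \Nn$ such that the group law is $\sim_{2e} (I,I)$ on $B_j \times B_j$, and each $c_g$ is $\sim_1 A$ on $B_j$ for some $A \in \GL_n(\Oo)$.  Then
  $c_g(B_\gamma) \subseteq B_\gamma$ for all $g \in G$ and all $\gamma \ge j$.  Rescale by $\pi^j$.
\end{proof}
For the rest of the paper, fix $H$ as in Proposition~\ref{normal}, and identify it with $(\Oo^n,*)$.  For $j \in \Nn$, the subgroup $H_j$ is the image of the large map $x \mapsto \chi(\pi^jx)$.  So
Proposition~\ref{internal} gives:
\begin{corollary} \label{all-j}
  For every $j \in \Nn$, the quotient $G/H_j$ is a bounded $\Gamma$-group.
\end{corollary}

\section{The value group part is central} \label{sec:central}
\begin{proposition} \label{centralizer}
  Let $C$ be the centralizer of $H$ in $G$.  Then $HC$ has finite index in $G$.
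\end{proposition}
\begin{proof}
  For $\gamma \ge 0$, let $C_\gamma$ be the kernel of the conjugation action of $G$ on $H/H_\gamma$.  This is a decreasing definable family of subgroups, with $C_0 = G$ and
  $\bigcap_\gamma C_\gamma = C$.  Each $C_\gamma$ contains $H_\gamma$, so it is open and closed.
  \begin{claim}
    $C_{\gamma+1}$ has finite index in $C_\gamma$.
  \end{claim}
  \begin{claimproof}
    By Lemma~\ref{ball-basics}, $H_\gamma/H_{\gamma+1}$ is a finite central subgroup of $H/H_{\gamma+1}$, of exponent $p$.  So for $g \in C_\gamma$, the map $x \mapsto x^{-1}gxg^{-1}$ is a
    homomorphism $H \to H_\gamma/H_{\gamma+1}$.  It kills $p$th powers, so it factors through the finite group $H/H_e$.  There are finitely many such homomorphisms, and this one determines the coset
    $gC_{\gamma+1}$.
  \end{claimproof}
  Let $Q = G/H$, and let $Q_\gamma$ be the image of $C_\gamma$ in $Q$.  By Lemma~\ref{torus}(\ref{t-2}), there is $b \in \Nn$ bounding every index $[Q : Q_\gamma]$ that is finite.  The set of
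  $\gamma \ge 0$ with $[Q : Q_\gamma] \le b$ is definable and contains $0$.  By the claim, it is closed under successor.  By definable induction it contains every $\gamma \ge 0$.  So
  $Q' = \bigcap_\gamma Q_\gamma$ has finite index in $Q$.

  If $gH \in Q'$, then the sets $gH \cap C_\gamma$ are closed, non-empty, and decreasing.  By definable compactness, $gH$ meets $C$.  Therefore $HC/H = Q'$.
\end{proof}
\begin{proof}[Proof of Theorem~\ref{structure}]
  Part (\ref{s-1}) follows from Proposition~\ref{normal} and Corollary~\ref{all-j}.

  For (\ref{s-2}), note that $C \cap H = Z(H)$, and that $C/Z(H)$ is a bounded $\Gamma$-group.  By Fact~\ref{ov}, there is a definable subgroup $Z$ of finite index in $C$, containing $Z(H)$, such that
  $Z/Z(H)$ is a $\Gamma$-torus.  This quotient is abelian and $Z(H)$ is central in $Z$.  So the commutator induces a definable bimultiplicative map
  \begin{equation*}
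    Z/Z(H) \times Z/Z(H) \to Z(H).
  \end{equation*}
  Its image is finite by Corollary~\ref{fat-cor}(\ref{fc-2}), and is closed under taking powers.  As $H$ is torsion-free, the image is trivial.  Thus $Z$ is abelian.  The group $G_1 = HZ$ has finite index by
  Proposition~\ref{centralizer}, and its center is $Z$.

  Finally, suppose $H'$ and $H''$ satisfy (\ref{s-1}).  By Lemma~\ref{fat}, the homomorphism $H' \to G/H''$ is constant on a fat ball.  So $H' \cap H''$ has finite index in $H'$, and by symmetry in $H''$.
\end{proof}

\section{Computing $G/G^{00}$} \label{sec:conclusion}
Keep $H$, $Z$, and $G_1 = HZ$ from the last section.  The quotient $Q_1 = G_1/H \cong Z/Z(H)$ is a $\Gamma$-torus $V/\Lambda$.  Let $r$ be its rank.  We use the standard facts that $G_1^{00} = G^{00}$, and that a
definable surjective homomorphism $X \to Y$ maps $X^{00}$ onto $Y^{00}$.
\begin{proof}[Proof of Theorem~\ref{pillay}]
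  (\ref{p-1}) The first assertion is Proposition~\ref{analytic}.  The group $H \cap G^{00}$ is type-definable of bounded index in $H$, so it contains $H^{00}$.  Conversely, let $j \in \Nn$.  By
  Corollary~\ref{all-j} and Lemma~\ref{torus}, the image of $G^{00}$ in $G/H_j$ is torsion-free.  So it meets the finite group $H/H_j$ trivially, and $H \cap G^{00} \subseteq H_j$.  Now apply
  Lemma~\ref{ball-basics}(\ref{b-4}).

  (\ref{p-2}) A product of $r$ infinite intervals embeds definably in $Q_1$, so $Q_1$ has dp-rank at least $r$.  As $Q_1$ is a quotient of $Z$, we get $r \le \dim(Z)$.

  By (\ref{p-1}), $L$ is a closed normal subgroup of $G_1/G^{00}$.  By Lemma~\ref{torus}, the quotient is
  \begin{equation*}
    S = Q_1/Q_1^{00} \cong (\Rr^r \times \Zhat^r)/\Lambda.
  \end{equation*}
  Let $\bar Z$ be the image of $Z$ in $G_1/G^{00}$.  It is a closed central subgroup, and it maps onto $S$ with profinite kernel $\bar Z \cap L$.
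  \begin{claim}
    The quotient map $\Rr^r \times \Zhat^r \to S$ lifts to a continuous homomorphism $\sigma : \Rr^r \times \Zhat^r \to \bar Z$.
  \end{claim}
  \begin{claimproof}
    Since $\bar Z$ is abelian, we can treat the two factors separately.  The map on $\Rr^r$ lifts by Pontryagin duality: the dual of $S$ is a subgroup of the discrete dual of $\bar Z$, and homomorphisms to the
    divisible group $\Rr^r$ extend from subgroups.  The image of $\Zhat^r$ in $S$ is profinite, and so is its preimage in $\bar Z$.  The map on $\Zhat^r$ therefore lifts, because $\Zhat^r$ is a free profinite
    abelian group.
  \end{claimproof}
  The map $(x,u) \mapsto x\sigma(u)$ is a continuous homomorphism from $L \times \Rr^r \times \Zhat^r$ onto $G_1/G^{00}$.  It is open, because its domain is locally compact and $\sigma$-compact.  Its kernel is
  \begin{equation*}
    \Delta = \{(\sigma(\lambda)^{-1},\lambda) : \lambda \in \Lambda\}.
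  \end{equation*}
  This subgroup is central, and it projects isomorphically onto a lattice in $\Rr^r$.  So it is discrete and isomorphic to $\Zz^r$.

  (\ref{p-3}) By (\ref{p-1}), $G^{00}$ is an extension of $Q_1^{00}$ by $H^{00}$.  Both groups are torsion-free, so $G^{00}$ is too.  Let $g \in G^{00}$ and $m \ge 1$.  The group $Z^{00} \subseteq G^{00}$ maps onto the
  divisible group $Q_1^{00}$.  So there is $z \in Z^{00}$ with $gz^{-m} \in H \cap G^{00} = H^{00}$.  Write $gz^{-m} = u^m$ with $u \in H^{00}$.  As $z$ is central in $G_1$, we have $g = (uz)^m$.

  (\ref{p-4}) The group $Q_1$ is finite exactly when $r = 0$.  In that case $L$ is open and normal in $G/G^{00}$.  Conjugation by elements of $G$ acts $K$-analytically on $L$, by Proposition~\ref{analytic}.  So
  $G/G^{00}$ is a Lie group over $K$, of dimension $n$.  If $r > 0$, then (\ref{p-2}) shows that $G/G^{00}$ is not totally disconnected, so it is not a Lie group over $K$.
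\end{proof}

\end{document}
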